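# Tail redundancy and the compression of sources with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini and Santhanam proved that the asymptotic per-symbol redundancy $R$ of a collection of memoryless sources on a countable alphabet equals its tail redundancy. They asked for the counterpart for Markov sources, and we answer this question.

Let $T_k$ be the tail redundancy of the $k$-letter marginals. Every collection of stationary Markov sources of order $r$, possibly with boundedly many hidden states, has $R=\lim T_k/k$. If the relaxation time $\tau$ of its rare sets is finite, then
$$(k-r)R\le T_k\le (k-r+\tau)R\qquad(k>r).$$
The memoryless theorem is the case $r=\tau=0$. For tight collections of Markov chains with $\tau<\infty$, $R$ is exactly the tail redundancy of the excursions through rare symbols.

For Markov chains we also show that both constants above are sharp and that $\tau<\infty$ cannot be dropped. No relabeling-invariant function of the $k$-letter marginals equals $R$, and the best relative accuracy such a function can guarantee has order $(1-1/\tau)^k$.

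## 1 Introduction

A universal code must serve every source in a collection $\mathcal P$ without being told which one is active. The price is the minimax redundancy $R_n$, the expected excess codelength on $n$ symbols. On an infinite alphabet this price can grow linearly, so the first question about a collection is the value of $R=\limsup R_n/n$.

For memoryless sources, Hosseini and Santhanam [1] showed that $R$ is the *tail redundancy* of the one-letter marginals. This is the part of the one-letter redundancy that remains when any finite set of symbols is ignored. They left the Markov case open.

**Rare symbols come in clusters.** Within a window of fixed length, a memoryless source almost never emits two very rare symbols, so each is paid for in full. A source with memory can emit a cluster of them, and the start of the cluster can reveal the rest. The problem is to determine how much this saves.

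**Summary.** Section 3 introduces the sources and the parameter $\tau$, which is at most the inverse spectral gap. Section 4 rewrites tail redundancy as a distance to summable envelopes. This form converts bounds on hitting probabilities into inequalities between tail redundancies.

Section 5 states the results. Theorem 1 is the two-sided inequality above. It gives a two-letter criterion for strong compressibility of Markov chains, and extends the single-letter formula of [1] to hidden Markov sources with state probabilities bounded below. Theorem 2 is the exact excursion formula. Theorems 3 and 4 determine what finitely many letters can achieve and show that the hypothesis on $\tau$ is needed. The proofs occupy Sections 6–8, and the Appendix treats arbitrary stationary sources of finite entropy.

## 2 Prior work

The closest work is [1]. Earlier, Boucheron, Garivier and Gassiat [2] showed that memoryless collections dominated by a summable envelope have sublinear redundancy. Haussler and Opper [3] and Yang and Barron [4] bounded memoryless redundancy by metric entropy. Our upper bounds use the standard mixture over a finite net, as in [4].

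For stationary ergodic sources on countable alphabets, Kieffer [5] characterized weak universality, which does not require uniformity over the collection. The minimax redundancy of Markov chains on a finite alphabet was studied by Davisson [6]. The role of the spectral gap in compression and prediction is studied in [7, 8]. In those settings $R=0$. We know of no earlier characterization of $R$ for general collections of Markov sources on a countable alphabet.

Several tools are borrowed. Inequality (2) is a defective Poincaré inequality, of the kind Wang [9] used to study essential spectra. Proposition 1 follows the usual Cheeger argument [10]. Lemma 7 is a finite-time, nonreversible relative of the Dirichlet principle for escape probabilities [11], and it bounds what extreme value theory calls the extremal index [12]. Lemma 8 adapts the classical bound on powers of an operator with given numerical radius; see [13]. Our examples build on Example 1 of [1].

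## 3 Definitions and Background

Logarithms are binary, and $\log^+=\max(\log,0)$. Sources are stationary processes $(X_i)_{i\in\mathbb Z}$ on $\mathbb N$, or on a countable set identified with $\mathbb N$. We write $p(x)$ for the probability of a word $x$ and $p^n$ for the law of $X_1^n$. Put
$$R_n=\inf_q\sup_{p\in\mathcal P}D(p^n\|q),\qquad R=\limsup_{n\to\infty}R_n/n .$$
The sequence $R_n$ is nondecreasing. The collection is *strongly compressible* if $R=0$, and *tight* if $\sup_p\mathbb P(X_1\ge m)\to0$ as $m\to\infty$.

### 3.1 Sources with memory

**Definition.** The collection $\mathcal P$ has *order* $r\ge0$ if the following holds for some $s<\infty$. Each source is the first component of a stationary process $(X_i,Z_i)$ with $Z_i\in\{1,\dots,s\}$. In this process, the past up to time $i$ and the future after time $i$ are conditionally independent given the *state* $S_i=(Z_i,X_{i-r+1}^i)$.

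We fix one such representation for each source. The case $s=1$ gives Markov sources of order $r$, and the case $r=0$ gives hidden Markov sources. By *Markov chains* we mean $r=s=1$. Neither ergodicity nor reversibility is assumed.

If $X,U,Y$ are consecutive blocks and $U$ has length $r$, then
$$\mathbb E\,\frac{p(Y\mid X,U)}{p(Y\mid U)}\le s. \tag{1}$$
Indeed, conditioning on the value $z$ of the hidden variable at the end of $U$ gives $p(y|x,u)\le\sum_zp(y|z,u)$. Each ratio $p(Y|z,U)/p(Y|U)$ has mean at most one.

### 3.2 Relaxation of rare sets

For a bounded function $f$ of the state, let
$$\mathcal E(f)=\tfrac12\mathbb E\,(f(S_1)-f(S_0))^2=\mathbb Ef^2-\mathbb E[f(S_0)f(S_1)].$$

**Definition.** The parameter $\tau\in[0,\infty]$ is the infimum of those $t\ge0$ for which some $C<\infty$ satisfies
$$\mathbb Ef^2\le t\,\mathcal E(f)+C(\mathbb Ef)^2\qquad\text{for all }p\in\mathcal P\text{ and all bounded }f\ge0. \tag{2}$$

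A uniform spectral gap $\gamma$, meaning $\mathcal E(f)\ge\gamma\operatorname{Var}f$, gives (2) with $t=1/\gamma$ and $C=1$. If every state has probability at least $\beta>0$, then (2) holds with $t=0$ and $C=1/\beta$. In particular, memoryless collections, regarded as having order $0$, have $\tau=0$.

Finiteness of $\tau$ says only that rare sets are not traps.

**Proposition 1.** We have $\tau<\infty$ if and only if there are $\delta,\phi>0$ such that
$$\mathbb P(S_0\in B,\ S_1\notin B)\ge\phi\,\mathbb P(S_0\in B)$$
for all $p\in\mathcal P$ and all sets $B$ with $\mathbb P(S_0\in B)\le\delta$.

*Proof.* For necessity, take $f=1_B$ in (2) and $\delta=1/(2C)$.

For sufficiency, let $c=\mathbb Ef/\delta$ and $g=(f-c)^+$. Then $\mathbb P(g>0)\le\delta$ and $f^2\le g^2+2cf$. Integrating the hypothesis over the level sets of $g^2$ and using Cauchy–Schwarz,
$$\phi\,\mathbb Eg^2\le\tfrac12\mathbb E|g(S_0)^2-g(S_1)^2|\le\big(2\mathcal E(g)\,\mathbb Eg^2\big)^{1/2}.$$
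Since $\mathcal E(g)\le\mathcal E(f)$, (2) holds with $t=2/\phi^2$ and $C=2/\delta$. ∎

## 4 Tail Redundancy

For a collection $\mathcal Q$ of distributions on $\mathbb N$, the tail redundancy of [1] is
$$\mathcal T(\mathcal Q)=\limsup_{m\to\infty}t_m,\qquad t_m=\inf_q\sup_{p\in\mathcal Q}\sum_{x\ge m}p(x)\log\frac{p(x)}{q(x)} .$$

### 4.1 Operational characterization of tail redundancy

An *envelope* is a summable function $w\ge0$. Put
$$L(p,w)=\sum_xp(x)\log^+\frac{p(x)}{w(x)}.$$
Enlarging $w$ can only decrease $L$, so envelopes may be taken positive. If $p(A)=\delta$ and $w$ has total mass $W$, Jensen's inequality gives
$$\sum_{x\in A}p(x)\log^+\frac{w(x)}{p(x)}\le\delta\log(1+W/\delta). \tag{3}$$
The right side increases with $\delta$ and tends to $0$ as $\delta\to0$.

**Lemma 2.** $\mathcal T(\mathcal Q)=\inf_w\sup_{p\in\mathcal Q}L(p,w)$, where $w$ ranges over envelopes. If this quantity is finite, $\mathcal Q$ is tight.

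*Proof.* Call the right side $\mathcal T'$, and let $\delta_m=\sup_pp(x\ge m)$.

Suppose $\sup_pL(p,w)=K<\infty$. For every $y>0$ we have $\delta_m\le2^yw(x\ge m)+K/y$, so $\delta_m\to0$. Taking $q=w/W$ gives $t_m\le K+\delta_m\log^+W$. Hence $\mathcal T\le\mathcal T'$.

Conversely, given $q$, let $w=1$ below $m$ and $w=q$ from $m$ on. By (3),
$$\mathcal T'\le t_m+\delta_m\log(1+1/\delta_m).$$
If $\mathcal T<\infty$, this shows that $\mathcal T'<\infty$. Then $\delta_m\to0$, and so $\mathcal T'\le\mathcal T$. ∎

We use this formula to define $\mathcal T$ for any collection of measures of mass at most one on a countable set. We write
$$T_k=\mathcal T(\{p^k:p\in\mathcal P\}).$$

**Lemma 3.**

(a) If $p$ is a distribution and $q$ has mass at most one, then $L(p,eq)\le D(p\|q)$. In particular, $T_n\le R_n$.

(b) Given an envelope $w$ and $\epsilon>0$, there is a finite set of positive distributions such that, for every distribution $p$, some member $q$ satisfies $D(p\|q)\le L(p,w)+\epsilon$.

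*Proof.* (a) Sum the inequality $y\ln^+(y/e)\le y\ln y-y+1$ against $q$, with $y=p/q$.

(b) Take $w>0$ and a nonempty finite set $F$ with $w(F^c)\le\eta$. On $F$, round $p$ up to a positive multiple of $\eta/|F|$. Off $F$, replace $p$ by $w$. Only finitely many functions arise in this way. Each has mass at most $1+2\eta$ and dominates the corresponding $\min(p,w)$. Normalizing gives $D(p\|q)\le L(p,w)+\log(1+2\eta)$. ∎

### 4.2 Properties of the tail redundancy

**Lemma 4.**

(a) The tail redundancy of a finite union is the largest tail redundancy of its parts.

(b) If $G$ is a product of $n$ nonnegative random variables, each of mean at most $K$, then $\mathbb E\log^+(G/M)\le nKM^{-1/n}$ for all $M>0$.

*Proof.* For (a), which is also in [1], add the envelopes. For (b), divide each factor by $M^{1/n}$, and use the subadditivity of $\log^+$ over products together with $\log^+y\le y$. ∎

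Call a factor *negligible* if its mean is bounded uniformly over the collection. By (b), a fixed number of negligible factors inside $\log^+$ can be removed at arbitrarily small cost by scaling up the envelope.

The next lemma evaluates all our examples.

**Lemma 5.** Let $\mathcal Q=\bigcup_j\mathcal Q_j$, where $\mathcal Q_j$ is a finite family with average $\bar p_j$. Let the sets $A_j$ satisfy $\sum_j\bar p_j(A_j)<\infty$. Suppose one envelope $v$ satisfies $p\le v$ off $A_j$ for all $j$ and all $p\in\mathcal Q_j$. For $p\in\mathcal Q_j$, put $\Delta(p)=\sum_{x\in A_j}p(x)\log^+(p(x)/\bar p_j(x))$. Then
$$\limsup_j\min_{\mathcal Q_j}\Delta\le\mathcal T(\mathcal Q)\le\limsup_j\max_{\mathcal Q_j}\Delta .$$

*Proof.* For the upper bound, use the envelope $v+\sum_j\bar p_j1_{A_j}+\sum_{j\le J}\sum_{p\in\mathcal Q_j}p$ and let $J\to\infty$.

For any envelope $w$, we have $\Delta(p)\le L(p,w)+\sum_{A_j}p\log^+(w/\bar p_j)$. By (3), the average of the last term over $\mathcal Q_j$ tends to zero. This gives the lower bound. ∎

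Our lower bounds rest on the following comparison. Its idea is that a word is at least as surprising as its most surprising part.

**Lemma 6.** Let $\{P_p\}$ and $\{\mu_p\}$ be collections of measures of mass at most one on countable sets $\mathcal V$ and $\mathcal X$, with a common index $p$. Attach to each $z\in\mathcal V$ a finite list $b_1(z),\dots,b_{\sigma(z)}(z)$ in $\mathcal X$, and assume $\sup_p\sum_zP_p(z)\sigma(z)<\infty$. Let $U_p(A)$ be the $P_p$-mass of the points whose list meets $A$.

Let $c>0$. Suppose that for each $c'<c$ there is $\delta>0$ such that, for all $p$ and $A$,
$$U_p(A)<\delta\quad\Longrightarrow\quad U_p(A)\ge c'\mu_p(A).$$
Then $\mathcal T(\{P_p\})\ge c\,\mathcal T(\{\mu_p\})$.

*Proof.* Let $w>0$ be an envelope with $\sup_pL(P_p,w)\le K<\infty$. Define
$$v(x)=\sum_{i\ge1}\frac{w\{z:\sigma(z)\ge i,\ b_i(z)=x\}}{i(i+1)},\qquad Y(z)=\sum_{i\le\sigma(z)}\frac{\mu_p(b_i(z))}{i^2(i+1)^2\,v(b_i(z))}.$$
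Then $v$ is an envelope that does not depend on $p$. Also $\sum_zw(z)Y(z)\le\sum_i\frac1{i(i+1)}=1$, so $g=wY/P_p$ has $P_p$-integral at most one. For $M>0$, on the support of $P_p$,
$$\max_{i\le\sigma}\frac{\mu_p(b_i)}{Mv(b_i)}\le\frac{P_p}{w}\cdot\frac{(1+\sigma)^4g}{M}.$$
By $\log^+y\le5y^{1/5}$ and Hölder's inequality,
$$\sum_zP_p\log^+\frac{(1+\sigma)^4g}{M}\le5M^{-1/5}\Big(\sum_zP_p\,(1+\sigma)\Big)^{4/5}.$$
Choose $M$ so that this is at most $\epsilon$ for all $p$. With $A_y=\{x:\mu_p(x)>2^yMv(x)\}$, we obtain
$$\int_0^\infty U_p(A_y)\,dy=\sum_zP_p\max_{i\le\sigma}\log^+\frac{\mu_p(b_i)}{Mv(b_i)}\le K+\epsilon .$$
The integrand is nonincreasing, so it is below $\delta$ for $y>y_0=(K+\epsilon)/\delta$. Therefore
$$K+\epsilon\ge c'\int_{y_0}^\infty\mu_p(A_y)\,dy=c'L(\mu_p,2^{y_0}Mv).$$
The last envelope is the same for all $p$, and the lemma follows. ∎

## 5 Main results

**Theorem 1.** Let $\mathcal P$ be any collection of order $r$. Then, in $[0,\infty]$,
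$$R=\lim_{n\to\infty}\frac{R_n}n=\lim_{k\to\infty}\frac{T_k}k=\inf_{k>r}\frac{T_k}{k-r}.$$
If $\tau<\infty$, then for every $k>r$,
$$(k-r)R\le T_k\le(k-r+\tau)R. \tag{4}$$

Thus, when $\tau<\infty$, *the collection is strongly compressible if and only if $T_{r+1}=0$.* For hidden Markov collections whose state probabilities are bounded below, $r=\tau=0$, and so $R=T_1$. With a single hidden state this is the main theorem of [1].

**Example 1.** Let $\epsilon_j=2^{-j}$ and $M_j=2^{1/\epsilon_j}$ for $j\ge2$. Fix $0<\gamma\le1$, a symbol $o$, and disjoint sets of $M_j$ further symbols. For each $x$ in the $j$th set, take the chain that redraws its symbol from $(1-\epsilon_j)\delta_o+\epsilon_j\delta_x$ with probability $\gamma$, and otherwise stays put. These chains have spectral gap $\gamma$.

A block of length $k$ contains $x$ with probability
$$1-(1-\epsilon_j)(1-\gamma\epsilon_j)^{k-1}\sim\epsilon_j(1+(k-1)\gamma).$$
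On such blocks $p/\bar p_j=M_j$. Lemma 5 gives $T_k=1+(k-1)\gamma$, so $R=\gamma$. Hence $\tau=1/\gamma$, and the right inequality of (4) is an equality for every $k$.

The remaining theorems concern Markov chains. A Markov source of order $r$ reduces to this case through its chain of $r$-blocks, which changes neither $R$ nor $\tau$.

For $\beta>0$, let $F_p=\{x:p(x)\ge\beta\}$ be the set of frequent symbols. An *excursion* is a word of length at least two whose first and last symbols, and no others, lie in $F_p$. Let $\nu_p(x)=p(x)$ on excursions and $\nu_p=0$ on other words. This measure has mass $p(F_p)\le1$. Put $\mathcal P^{\rm exc}_\beta=\{\nu_p:p\in\mathcal P\}$.

**Theorem 2.** Let $\mathcal P$ be a collection of Markov chains with $\tau<\infty$. If $\mathcal P$ is not tight, then $R=\infty$. If it is tight, then for all sufficiently small $\beta>0$,
$$R=\mathcal T(\mathcal P^{\rm exc}_\beta).$$

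One would like to replace excursions by blocks of a fixed length. The next theorem determines how far this is possible. Define the conditional tail redundancy
$$\Gamma_k=\inf_w\sup_{p\in\mathcal P}\mathbb E\log^+\frac{p(X_k\mid X_1^{k-1})}{w(X_k\mid X_1^{k-1})},$$
where $w\ge0$ ranges over kernels with $\sup_u\sum_xw(x|u)<\infty$.

Call two collections *$k$-equivalent* if relabeling each of the $k$ coordinates by its own bijection maps one set of $k$-letter marginals onto the other. Such collections agree on $T_k$, $\Gamma_k$, $R_k$, and every other quantity computed from those marginals without reference to the names of symbols.

**Theorem 3.**

(a) Let $0\le\lambda<1$. If a collection of Markov chains has $T_2<\infty$ and $\tau\le1/(1-\lambda)$, then for $k\ge3$,
$$R\le\Gamma_k\le\Big(1+\frac{4\lambda^{k-2}}{(1-\lambda)^2}\Big)R .$$
In particular, $R=\Gamma_3$ if $\tau\le1$.

(b) For every $k\ge2$ and $0<\lambda\le1$, there are $k$-equivalent collections $\mathcal P_0,\mathcal P_1$ of irreducible aperiodic finite Markov chains, both with $\tau=1/(1-\lambda)$, such that
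$$R(\mathcal P_0)=\lambda-\lambda^k,\qquad R(\mathcal P_1)=\lambda.$$
Moreover, $T_n(\mathcal P_1)=(n-1)R(\mathcal P_1)$ for all $n$, so the left inequality of (4) is sharp.

For fixed $0<\lambda<1$, the optimal relative error of a relabeling-invariant $k$-letter formula is therefore of order $\lambda^k$. At $\lambda=1$ the two redundancies are $0$ and $1$. So without an assumption on $\tau$, no such formula even decides strong compressibility.

A *copy* of a chain is its image under an injective renaming of symbols. The last theorem identifies $\tau<\infty$ as the weakest hypothesis independent of names under which the two-letter criterion holds.

**Theorem 4.**

(a) A tight collection of Markov chains has $\tau<\infty$ if and only if every strongly compressible collection of copies of its members has $T_2=0$.

(b) There is a tight collection of Markov chains with $R=1$ and $\mathcal T(\mathcal P^{\rm exc}_\beta)=0$ for all $0<\beta\le1/2$.

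## 6 Proof of Theorem 1

Fix $k>r$ and put $\ell=k-r$.

### 6.1 Direct part

**Lemma 7.** Assume (2). Let $A\subset\mathbb N^k$ and $a=p^k(A)$. Let $u_j$ be the probability that at least one of the $k$-blocks starting at $j$ consecutive positions lies in $A$. Then
$$u_j\ge\frac{ja(1-Cj^2a)}{\ell+t}.$$

*Proof.* Let $A_i$ be the event $\{X_{i-r+1}^{i+\ell}\in A\}$. By stationarity,
$$d_j:=u_{j+1}-u_j=\mathbb P\big(A_0\setminus(A_1\cup\dots\cup A_j)\big).$$
So $d_j$ is nonincreasing, and $d_0=a$.

Fix $j\ge1$, and set $G_i=A_i\cup\dots\cup A_{i+j-1}$ and $B_i=G_{i-\ell-j+1}$. The event $G_i$ is determined by $S_i$ and the future after time $i$. The event $B_i$ is determined by the past up to time $i$. Define
$$f(S_i)=\mathbb P(G_i\mid S_i),\qquad g(S_i)=\mathbb P(B_i\mid S_i).$$
Both functions take values in $[0,1]$ and have mean $u_j$. Conditional independence gives
$$\mathcal E(f)=\mathbb E[f(S_0)(1_{G_0}-1_{G_1})]\le\mathbb P(G_0\setminus G_1)=d_j,$$
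$$\mathcal E(g)=\mathbb E[g(S_1)(1_{B_1}-1_{B_0})]\le\mathbb P(B_1\setminus B_0)=d_j .$$
By conditional independence again, and by (2),
$$\mathbb P(B_0\cap G_0)=\mathbb E[fg]\le\tfrac12(\mathbb Ef^2+\mathbb Eg^2)\le td_j+Cu_j^2 .$$
The event $B_0\cup G_0$ involves blocks starting within $2j+\ell-1$ consecutive positions. Hence
$$2u_j-td_j-Cu_j^2\le u_{2j+\ell-1}\le u_j+(j+\ell-1)d_j .$$
Since $u_j\ge a+(j-1)d_j$, this yields $a\le(\ell+t)d_j+Cu_j^2$. Finally, $d_j\le u_j/j$ and $u_j\le ja$. ∎

Apply Lemma 6 with $P_p=p^{j+k-1}$ and $\mu_p=p^k$, attaching to each word its $j$ blocks of length $k$. Since $a\le u_j$, Lemma 7 verifies the hypothesis with $c=j/(\ell+t)$. Thus
$$R_{j+k-1}\ge T_{j+k-1}\ge\frac{j\,T_k}{\ell+t}.$$
Dividing by $j$ and letting $j\to\infty$ and then $t\downarrow\tau$ proves the right inequality of (4).

### 6.2 Converse part

Suppose $T_k<\infty$. By Lemma 3(b), there is a finite set $\mathcal N_k$ of positive distributions on $\mathbb N^k$ with
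$$\min_{q\in\mathcal N_k}D(p^k\|q)\le T_k+1\qquad\text{for all }p\in\mathcal P. \tag{5}$$

For each $q\in\mathcal N_k$, code the first $k$ symbols with $q$. Code each later block of $\ell$ symbols with the conditional distribution under $q$ given the preceding $r$ symbols. By (1), Jensen's inequality and the chain rule, each block adds at most $D(p^k\|q)+\log s$ to the divergence. Mixing uniformly over $\mathcal N_k$ gives
$$R_{r+N\ell}\le N(T_k+1+\log s)+\log|\mathcal N_k| .$$
Since $R_n$ is nondecreasing, $R\le\liminf_kT_k/k$. Together with $T_n\le R_n$, this shows that both limits in Theorem 1 exist and equal $R$.

It remains to prove $\ell R\le T_k$. Let $w_1,w_2$ be positive envelopes on $\mathbb N^n$ and $\mathbb N^k$, where $n>r$. Split a word of length $n+\ell$ as $xuy$, with $|u|=r$ and $|y|=\ell$. Put
$$v(u)=\sum_yw_2(uy),\qquad w(xuy)=\frac{w_1(xu)\,w_2(uy)}{v(u)}.$$
Then $w$ is an envelope, and
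$$\frac{p(xuy)}{w(xuy)}=\frac{p(xu)}{w_1(xu)}\cdot\frac{p(uy)}{w_2(uy)}\cdot\frac{v(u)}{p(u)}\cdot\frac{p(y|x,u)}{p(y|u)} .$$
The third factor is negligible because $v$ is summable, and the fourth by (1). Hence $T_{n+\ell}\le T_n+T_k$. Iterating gives $T_{r+N\ell}\le NT_k$, and so $\ell R\le T_k$. ∎

## 7 Proof of Theorem 2

If $\mathcal P$ is not tight, then $R_n\ge R_1\ge T_1=\infty$ by Lemmas 2 and 3. So assume tightness, and fix $t\ge1$ and $C\ge1$ satisfying (2).

For every $m$ we have $p(F_p^c)\le m\beta+p(x>m)$. Hence, for all small $\beta$,
$$p(F_p^c)\le\frac1{2C}\qquad\text{for all }p\in\mathcal P. \tag{6}$$
Fix such a $\beta$. By tightness, $F_p$ takes finitely many values. By Lemma 4(a) and Theorem 1, both sides of the claimed identity are maxima over the corresponding subcollections. We may therefore assume that $F_p=F$ is fixed.

Let $\sigma_N$ be the time of the $N$th visit to $F$ after time $0$. On the event $\{X_0\in F\}$ it is almost surely finite. On the same event, each successive excursion has law $\nu_p$, by stationarity of the induced chain. For $\varphi\ge0$ we have Kac's bound [14]:
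$$\mathbb E\Big[1_F(X_0)\sum_{0\le i<\sigma_N}\varphi(X_i)\Big]\le N\,\mathbb E\varphi(X_0). \tag{7}$$
To verify it, shift the $i$th term by $-i$. The term then requires that $-i$ be one of the last $N$ visits to $F$ up to time $0$.

Let $\nu_p^{(N)}$ be the law of $X_0^{\sigma_N}$ restricted to $\{X_0\in F\}$, and let $\Theta_N=\mathcal T(\{\nu_p^{(N)}\})$. We must show that $\Theta_1=R$. We first show that
$$\Theta_N=N\Theta_1. \tag{8}$$

If the word $x$ consists of the excursions $x^{(1)},\dots,x^{(N)}$, then $p(x)\le\beta^{-N}\prod_ip(x^{(i)})$. Product envelopes therefore give $\Theta_N\le N\Theta_1$.

For the reverse inequality, let $A$ be a set of excursions with $\nu_p(A)=a$. From any symbol of $F$, the next excursion lies in $A$ with probability at most $a/\beta$. By Bonferroni's inequality, the words having an excursion in $A$ have $\nu_p^{(N)}$-mass at least $\max(a,\,Na-N^2a^2/\beta)$. Lemma 6 with $c=N$ completes the proof of (8).

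### 7.1 Direct part

We show that $R\ge\Theta_1$. Assume $R<\infty$, so that every $T_k$ is finite. Fix $k\ge2$ and $\ell=k-1$. For $q\in\mathcal N_k$ attaining (5), put
$$\varphi(x)=D\big(p(X_1^\ell\in\cdot\mid X_0=x)\,\big\|\,q(\cdot\mid x)\big).$$
Then $\mathbb E\varphi(X_0)\le T_k+1$.

For an offset $0\le c<\ell$, consider the following code given $X_0$. It describes $X_1^c$ with the marginal of $q(\cdot|X_0)$. It then describes blocks of length $\ell$, each with $q$ conditioned on the preceding symbol. It stops at the first block boundary at or after $\sigma_N$.

By the chain rule at this stopping time and data processing, its divergence on $X_0^{\sigma_N}$, integrated over $\{X_0\in F\}$, is at most
$$\mathbb E\varphi(X_0)+\mathbb E\Big[1_F(X_0)\sum_{\substack{0\le i<\sigma_N\\ i\equiv c\ (\mathrm{mod}\ \ell)}}\varphi(X_i)\Big].$$
By (7), for some $c$ this is at most $(1+N/\ell)(T_k+1)$.

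Sum the resulting measures on words over the finitely many choices of $q$, $c$ and starting symbol, and multiply by $e$. This is an envelope, and Lemma 3(a) gives
$$N\Theta_1=\Theta_N\le(1+N/\ell)(T_k+1).$$
Divide by $N$, let $N\to\infty$, and then let $k\to\infty$.

### 7.2 Converse part

We show that $R\le\Theta_1$. Let $g_m(x)=\mathbb P(X_0,\dots,X_{m-1}\notin F\mid X_0=x)$. This function vanishes on $F$, so (6) and Cauchy–Schwarz give $C(\mathbb Eg_m)^2\le\frac12\mathbb Eg_m^2$. By (2),
$$\mathbb Eg_{m+1}^2\le\mathbb E[g_mg_{m+1}]=\mathbb Eg_m^2-\mathcal E(g_m)\le\kappa^2\,\mathbb Eg_m^2,\qquad\kappa^2=1-\frac1{2t}.$$
Also $\mathbb Eg_1^2\le\frac12\le\kappa^2$. So $m$ consecutive symbols avoid $F$ with probability $\mathbb Eg_m\le\kappa^m$.

Fix $N$ and $k\ge2$. To the word $X_0^{\sigma_{N+k}}$ attach the $k$-blocks that start at times $0\le i<\sigma_N$. By (7), the integrated length of this list is at most $N$. For $A\subset\mathbb N^k$, use the notation $a,u_j$ of Lemma 7, and let $U=U_p(A)$ be as in Lemma 6.

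Call a time $i$ *good* if $X_i\in F$ and a block in $A$ starts at or after $i$, and before the $N$th subsequent visit to $F$. Each time is good with probability $U$.

Suppose a block in $A$ starts in $[0,j)$, and $F$ is visited at least $N$ times in $[-Nm,0)$. Then the last $N$ visits up to the start of that block are good, and they lie in $[-Nm,j)$. Taking expectations,
$$(j+Nm)\,U\ge N(u_j-N\kappa^m)\qquad\text{for all }j,m\ge1. \tag{9}$$

With $j=1$, (9) shows that $U\to0$ forces $a\to0$, uniformly in $p$ and $A$. For $a>0$, now take $j=\lceil a^{-1/3}\rceil$ and $m=\lceil a^{-1/6}\rceil$. As $a\to0$, the quantities $j^2a$, $m/j$ and $\kappa^m/(ja)$ all vanish. So (9) and Lemma 7 give, uniformly,
$$U\ge(1-o(1))\frac{Na}{k-1+t}.$$
Lemma 6 and (8) yield $(N+k)\Theta_1\ge NT_k/(k-1+t)$. Letting $N\to\infty$ and then $k\to\infty$ gives $\Theta_1\ge R$. ∎

## 8 Proofs of Theorems 3 and 4

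### 8.1 Approximation with finitely many letters

We prove Theorem 3(a). Since $T_2<\infty$, Section 6.2 shows that $R$ and all $T_n$ are finite. Multiplying an envelope by a kernel gives $T_{n+1}\le T_n+\Gamma_k$ for $n\ge k-1$. Hence $R\le\Gamma_k$.

For the upper bound, continuity in $\lambda$ lets us assume that $\lambda>0$ and that (2) holds with $t=1/(1-\lambda)$.

**Lemma 8.** If $A\subset\mathbb N^2$, $a=p^2(A)$ and $m\ge1$, then
$$\mathbb P\big(X_{-1}^0\in A,\ X_m^{m+1}\in A\big)\le2\lambda^ma+O(a^2).$$
The implied constant depends only on $m$, $\lambda$ and $C$.

*Proof.* Let $K$ be the transition operator, and take norms with respect to the stationary law. For bounded complex $h$, inequality (2) applied to $|h|$ gives
$$|\langle h,Kh\rangle|\le\lambda\|h\|_2^2+C\|h\|_1^2.$$
Let $f_0(x)=\mathbb P(X_0^1\in A\mid X_0=x)$ and $f_i=\lambda^{-i}K^if_0$. For $|\zeta|=1$, take $h=\sum_{i<m}\zeta^if_i+\frac12\zeta^mf_m$, so that $\|h\|_1=O(a)$. Averaging $\langle h,\zeta\lambda^{-1}Kh\rangle$ and $\|h\|_2^2$ over the unit circle gives
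$$\sum_{i=1}^{m-1}\|f_i\|_2^2+\tfrac12\|f_m\|_2^2\le\sum_{i=0}^{m-1}\|f_i\|_2^2+\tfrac14\|f_m\|_2^2+O(a^2).$$
Since $\|f_0\|_2^2\le a$, we get $\|f_m\|_2^2\le4a+O(a^2)$. By Cauchy–Schwarz, the probability in question is at most $\sqrt a\,\lambda^m\|f_m\|_2$. ∎

We now build a predictor with long memory and then average out its remote past. Fix $\epsilon>0$. Choose $n\ge k$ and a positive distribution $q$ with $\sup_pD(p^{n+1}\|q)\le n(R+\epsilon)$. For each $p$, the chain rule shows that one of the conditional distributions $q(x_{i+1}|x_1^i)$, $1\le i\le n$, has conditional divergence at most $R+\epsilon$. Put
$$Q(x\mid x_1^n)=e\sum_{i=1}^nq(x\mid x_{n-i+1}^n).$$
By stationarity and Lemma 3(a),
$$\sup_p\mathbb E\log^+\frac{p(X_{n+1}|X_n)}{Q(X_{n+1}|X_1^n)}\le R+\epsilon. \tag{10}$$

Choose a positive envelope $v$ on pairs so that $\xi_i=\log^+\big(p(X_i^{i+1})/v(X_i^{i+1})\big)$ has mean at most $T_2+\epsilon$ for all $p$. Given $\delta>0$, scale up $v$ so that also $\mathbb P(\xi_i>0)\le\delta$ for all $p$. Let $v_1,v_2$ be the two marginals of $v$.

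Write $x_1^{n+1}=yux$, with $|u|=k-1$ and $|x|=1$. Define
$$B(y|u)=\prod_{i\le n+1-k}\frac{v(x_i,x_{i+1})}{v_2(x_{i+1})},\qquad w_0(x|u)=\sum_yB(y|u)\,Q(x|yu),$$
$$w(x|u)=w_0(x|u)+\frac{v(x_n,x)}{v_1(x_n)}.$$
Since $B(\cdot|u)$ is a distribution, $w$ has bounded row sums. The two summands of $w$ give two bounds:
$$\frac{p(x|x_n)}{w(x|u)}\le2^{\xi_n}\,\frac{v_1(x_n)}{p(x_n)},$$
$$\frac{p(x|x_n)}{w(x|u)}\le\frac{p(x|x_n)}{Q(x|yu)}\cdot\prod_{i\le n+1-k}\Big(2^{\xi_i}\frac{v_2(x_{i+1})}{p(x_{i+1})}\Big)\cdot\frac{B(y|u)\,Q(x|yu)}{p(y|u)\,w_0(x|u)} .$$
The factors $v_1/p$ and $v_2/p$ are negligible. The final factor has conditional mean at most one given $(u,x)$, because $p(y|u,x)=p(y|u)$. So it is negligible too.

Use the smaller of the two bounds at each point. By (10) and Lemma 4(b),
$$\Gamma_k\le R+\epsilon+\sup_p\sum_{i\le n+1-k}\mathbb E\min(\xi_i,\xi_n).$$
By Lemma 8,
$$\mathbb E\min(\xi_i,\xi_n)=\int_0^\infty\mathbb P(\xi_i>z,\ \xi_n>z)\,dz\le\big(2\lambda^{n-i-1}+O(\delta)\big)(T_2+\epsilon).$$
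Letting $\delta\to0$ and then $\epsilon\to0$ gives
$$\Gamma_k\le R+\frac{2\lambda^{k-2}}{1-\lambda}\,T_2.$$
Finally, $T_2\le2R/(1-\lambda)$ by (4). ∎

### 8.2 Two collections that look alike

We prove Theorem 3(b). Let $\ell=k-1$, and take $\epsilon_j,M_j$ as in Example 1. Put $\gamma_j=1-\lambda$ if $\lambda<1$, and $\gamma_j=j^{-2}$ if $\lambda=1$.

The alphabet consists of a symbol $o$ and disjoint sets $\Lambda_j=\mathbb Z_j^\ell\times\mathbb Z_{M_j}$, $j\ge2$. Let $\pi_j$ put mass $1-\epsilon_j$ on $o$ and spread the rest uniformly over $\Lambda_j$. For $b\in\{0,1\}$ and a table $\theta:\mathbb Z_j\to\mathbb Z_{M_j}$, define a permutation that fixes $o$ by
$$\Phi_{b,\theta}(c_1,\dots,c_\ell,z)=(c_2,\dots,c_\ell,\ c_1+b,\ z+\theta(c_1)).$$
The associated chain redraws its symbol from $\pi_j$ with probability $\gamma_j$, and otherwise applies $\Phi_{b,\theta}$. Its stationary law is $\pi_j$. Let $\mathcal P_b$ consist of these chains for all $j$ and $\theta$.

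We have $\mathcal E(f)\ge\gamma_j\operatorname{Var}f$, with equality for $f=1_{\Lambda_j}$. Since $\epsilon_j\to0$, it follows that $\tau=1/(1-\lambda)$.

*Equivalence.* For $1\le i\le k$, let $\psi_i$ fix $o$ and add $1$ to the last $i-1$ of the coordinates $c_1,\dots,c_\ell$. These bijections preserve every $\pi_j$. They satisfy $\psi_{i+1}\Phi_{0,\theta}=\Phi_{1,\theta}\psi_i$ for $i<k$ and all $\theta$. Applying $\psi_i$ at position $i$ therefore maps the $k$-letter marginals of $\mathcal P_0$ onto those of $\mathcal P_1$.

*Redundancy.* Fix $n$. Apply Lemma 5 with $A_j$ the set of $n$-blocks other than $o\cdots o$, which has probability at most $n\epsilon_j$.

Adding a table $\theta'$ to $\theta$ amounts to a bijection of blocks. This bijection shifts each $z$-coordinate by the sum of $\theta'(c_1)$ over the earlier positions that lie in $\Lambda_j$. So $D(p^n\|\bar p_j)$ does not depend on $\theta$, and it equals the mutual information $I(\theta;X_1^n)$ for uniform $\theta$. By (3), $\Delta(p^n)=I(\theta;X_1^n)+o(1)$ as $j\to\infty$, uniformly in $\theta$.

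Let $J$ record which steps are redraws. Given $X_1^n=o\cdots o$, it is independent of $\theta$, so $I(\theta;J\mid X_1^n)\le n^2\epsilon_j\to0$. Given $J$, each application of $\Phi_{b,\theta}$ inside $\Lambda_j$ reveals the entry $\theta(c_1)$, and nothing else about $\theta$ is revealed. Thus
$$I(\theta;X_1^n,J)=\epsilon_j^{-1}\,\mathbb E[\text{number of distinct entries read}].$$

Each of the $n-1$ steps reads an entry with probability $\epsilon_j(1-\gamma_j)$. Between redraws, the entries read have indices
$$c_1,\dots,c_\ell,\ c_1+b,\dots,c_\ell+b,\ c_1+2b,\dots,$$
where $c_1,\dots,c_\ell$ are independent and uniform. Coincidences between independent indices change the expected count by $O(\epsilon_j/j)$.

For $b=1$ and $j>n$, there are no other repetitions. For $b=0$, a reading is a forced repetition exactly when the preceding $\ell$ steps were also readings. This has probability $\epsilon_j(1-\gamma_j)^k$ at each of $(n-k)^+$ steps. Hence
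$$T_n(\mathcal P_1)=(n-1)\lambda,\qquad T_n(\mathcal P_0)=(n-1)\lambda-(n-k)^+\lambda^k .$$
Theorem 1 now gives the stated redundancies. ∎

### 8.3 Necessity of a finite relaxation time

We prove Theorem 4.

(a) Renaming preserves (2). So if $\tau<\infty$, the conclusion follows from (4).

Suppose $\tau=\infty$. By Proposition 1, there are chains $p_j$ and sets $B_j$ with
$$0<a_j=p_j(B_j)\le2^{-j},\qquad \mathbb P(X_0\in B_j,\ X_1\notin B_j)\le a_j/j.$$
By tightness, the $k$-letter marginals are relatively compact in $\ell^1$. After passing to a diagonal subsequence, $\sum_j\|p_{j+1}^k-p_j^k\|_1<\infty$ for every $k$. Thus $\sup_jp_j^k$ is an envelope.

For $1\le\theta\le\lceil2^{1/a_j}\rceil$, form a copy of $p_j$ by renaming each $x\in B_j$ as a new symbol $(j,\theta,x)$. A $k$-block that meets $B_j$ either ends in $B_j$ or contains an exit from it. So a block contains a new symbol with probability between $a_j$ and $a_j(1+k/j)$. On such blocks, the ratio of a copy to the average of the copies is $\lceil2^{1/a_j}\rceil$.

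Lemma 5 gives $T_k=1$ for every $k$. This collection of copies therefore has $T_2=1$, while $R=0$ by Theorem 1.

(b) Take $\mathcal P_1$ from Section 8.2 with $\lambda=1$. It is tight and has $R=1$. For all large $j$ we have $F_p=\{o\}$, and the finitely many remaining chains do not affect the tail redundancy. The excursions other than $oo$ have mass at most $\gamma_j\epsilon_j$. There are $M_j^j$ tables, so in Lemma 5,
$$\Delta\le\gamma_j\epsilon_j\log M_j^j=1/j .$$
Hence $\mathcal T(\mathcal P^{\rm exc}_\beta)=0$. ∎

## 9 Conclusion

For Markov chains whose rare sets are not traps, the memoryless characterization survives exactly, with excursions in place of letters. The two-letter marginals then decide strong compressibility and determine $R$ within the sharp factor $1+\tau$. Without this hypothesis, $R$ is still the growth rate of the block tail redundancies, and no relabeling-invariant formula using a fixed number of letters can replace that limit. We have not addressed nonstationary sources, or the growth of $R_n$ when $R=0$.

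## Appendix: Arbitrary stationary sources

Theorem 1 needs some restriction on memory. The collection of all stationary binary sources has $T_k=0$ for every $k$. It also has $R=1$, since every word of length $n$ has probability at least $1/n$ under some periodic source. A general formula does exist when codelength is compared with the entropy rate $h(p)$.

Let $\mathcal P$ be any collection of stationary sources, each with $H(X_1)<\infty$. Put $e_n(p)=H(X_1^n)-nh(p)$, which is nonnegative and nondecreasing in $n$. Define
$$\bar R_n=\inf_q\sup_p\big[D(p^n\|q)+e_n(p)\big],\qquad\bar T_k=\inf_w\sup_p\big[L(p^k,w)+e_k(p)\big].$$
The first bracket equals $\mathbb E\log(1/q(X_1^n))-nh(p)$.

**Proposition 9.** We have
$$\lim_n\frac{\bar R_n}n=\lim_k\frac{\bar T_k}k=\inf_k\frac{\bar T_k}k.$$
This value is zero if and only if $T_k/k\to0$ and $H(X_1^k)/k\to h(p)$ uniformly on $\mathcal P$.

On a finite alphabet only the second condition remains, and it is the classical one; see [15].

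*Proof.* Lemma 3(a) gives $\bar T_n\le\bar R_n$. If $\bar T_k<\infty$, take the finite set of Lemma 3(b) for a nearly optimal envelope, and mix the $N$-fold products of its members. By stationarity, $\bar R_{Nk}\le N(\bar T_k+\epsilon)+O(1)$ as $N\to\infty$. Since $\bar R_n$ is nondecreasing, $\limsup_n\bar R_n/n\le\inf_k\bar T_k/k$. This proves the identities. The last claim follows from
$$\max\big(T_k,\ \sup_pe_k(p)\big)\le\bar T_k\le T_k+\sup_pe_k(p).\qquad∎$$
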